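\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{Lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1: }}{\hfill$\square$\par\vspace{5pt}}

\newcommand\bg{\bar g}
\newcommand\h{h_{\mathrm{top}}}
\newcommand\R{{\mathbb R}}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Bounded Jacobi fields give $\h(g)=0$ for strictly\\
non-proportional geodesically equivalent metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Definitions and main results}\label{S1}

\begin{dfn}
Let $g$ and $\bg$ be $C^\infty$ Riemannian metrics on a manifold $M^n$.
We call them {\bf geodesically equivalent} if they have the same geodesics
up to reparameterization, and {\bf strictly non-proportional at $x$} if the
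endomorphism $\bg^{-1}g$ of $T_xM$ has $n$ distinct eigenvalues.
\end{dfn}

The local theory of such pairs goes back to Beltrami, Dini and Levi-Civita
\cite{LC}. Much of the global theory rests on the commuting integrals of the
geodesic flow constructed by Matveev and Topalov \cite{MT}. The purpose of this
paper is to give a short proof of the following theorem of Kruglikov and Matveev.

\begin{theorem}[\cite{KM1}]\label{th1}
Let $M^n$ be closed and connected, and let $g,\bg$ be geodesically equivalent
Riemannian metrics on it. If they are strictly non-proportional at some point,
then the geodesic flow of $g$ has topological entropy $\h(g)=0$.
\end{theorem}

Some assumption of non-proportionality is needed, as the pair $g,2g$ with $g$
hyperbolic shows. The theorem has topological consequences: for instance, a
simply connected $M^n$ carrying such a pair is rationally elliptic, see
\cite{P1,KM1}.

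Let us recall what is known. The geodesic flow in Theorem~\ref{th1} is Liouville
integrable, but a smooth integrable flow may carry entropy on its singular set
\cite{BT}. This cannot happen if the singularities are non-degenerate \cite{P2}.
According to the recent preprints \cite{CJ,LLZ}, it cannot happen either if the
metric and the integrals are real-analytic. Neither condition need hold here.
The proof in \cite{KM1} (see also the sequel \cite{KM2}) is the only one we know
of in the smooth setting. It describes the singular set by means of Levi-Civita's
normal form and of the results of \cite{M} on colliding eigenvalues. It then
removes some singularities by constructing Killing fields on a finite cover,
confines the others to closed submanifolds, and uses induction on the dimension.

We need none of these steps. They are replaced by one statement about the
linearized flow, which holds along every geodesic, singular or not. Let
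$\phi_t$ be the geodesic flow of $g$ on the unit tangent bundle $T_1M$.

\begin{dfn}
A vector $\xi\in T_v(T_1M)$ is {\bf tangent} to a set $K\subset T_1M$ at
$v\in K$ if, in a chart, $\xi=\lim (v_j-v)/\eps_j$ for some $v_j\in K$ and
$\eps_j\to0^+$.
\end{dfn}

\begin{theorem}\label{th2}
Under the assumptions of Theorem~\ref{th1}, let $v_0\in T_1M$ be arbitrary and
let $\xi$ be tangent at $v_0$ to the closure of the orbit of $v_0$. Then
$\sup_{t\in\R}\|d\phi_t(\xi)\|<\infty$.
\end{theorem}

The argument has three steps.
\begin{enumerate}
\item The second metric gives a parallel operator $A$ on the normal bundle of
each geodesic, and the Jacobi equation splits along the eigenspaces of $A$
(Section~\ref{S2}).
\item We differentiate the eigenvector equation of $A$ along $\xi$. This shows
that the squared length of each component of the Jacobi field of $\xi$ is a
constant multiple of an explicit bounded function (Section~\ref{S3}).
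\item A count of cubes shows that a flow with the property of Theorem~\ref{th2}
has zero entropy (Section~\ref{S4}).
\end{enumerate}

Steps 1 and 3 have clear precedents. Itoh and Kiyohara \cite[\S5]{IK} split
Jacobi fields along parallel directions on certain Liouville manifolds. The
device of projecting a tensor orthogonally to the velocity in order to get a
parallel operator is known for conformal Killing--Yano forms, see \cite{CFK}.
The count in Step 3 is the one behind the inequalities of Kushnirenko \cite{Ku}
and Ruelle \cite{R}. The idea that only directions tangent to a set carrying the
measure matter is used in \cite{LLZ}, for analytic submanifolds and through
Ledrappier--Young theory. Our contribution is Step 2 together with
Lemma~\ref{nonzero}. Apart from textbook Riemannian geometry and ergodic theory,
everything we use is proved below.

\section{Geometry along a geodesic}\label{S2}

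From now on $M,g,\bg$ are as in Theorem~\ref{th1}, and $n\ge2$ (for $n=1$ both
theorems are obvious). The scalar product $\ip\cdot\cdot$, the connection
$\nabla$ and the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ are those
of $g$. A prime denotes the covariant derivative along a geodesic, and
$\op{adj}$ denotes the adjugate of an operator. We write $X\odot Y$ for the
self-adjoint operator $Z\mapsto\ip YZX+\ip XZY$.

\subsection{The parallel operator $A$}

Define a function $\theta$ and a self-adjoint $(1,1)$-tensor $L$ by
$$
e^{2\theta}=(\det\bg/\det g)^{1/(n+1)},\qquad L=e^{2\theta}\,\bg^{-1}g .
$$
By assumption, $L$ has simple spectrum at some point $p\in M$. It satisfies
Sinjukov's equation \cite{S}: there is a vector field $\Lambda$ such that
\begin{equation}\label{sin}
\nabla_XL=X\odot\Lambda\qquad\text{for all }X .
\end{equation}
We recall the reason. Torsion-free connections with the same geodesics are
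related by $\bar\nabla_XY-\nabla_XY=\psi(X)Y+\psi(Y)X$ for a 1-form $\psi$, and
taking the trace gives $\psi=d\theta$. The identity $\bar\nabla\bg^{-1}=0$ then
reads
$$
\nabla_k\bg^{ij}+2\psi_k\bg^{ij}=-\delta^i_k\,\bg^{jl}\psi_l-\delta^j_k\,\bg^{il}\psi_l ,
$$
and multiplication by $e^{2\theta}$ gives (\ref{sin}). The trace of (\ref{sin})
shows that $\Lambda=\frac12\op{grad}\op{tr}L$. Hence the operator
$H=\nabla\Lambda$ is self-adjoint.

For a unit vector $v$ consider two self-adjoint operators on $v^\perp$, the
compression of $L$ and the Jacobi operator:
$$
A_vX=LX-\ip{LX}vv,\qquad R_vX=R(X,v)v .
$$
In an orthonormal basis containing $v$, the determinant of $A_v-a$ is a diagonal
cofactor of $L-a$. So
\begin{equation}\label{int}
\det(A_v-a)=\ip{\op{adj}(L-a)v}{v}\qquad(a\in\R).
\end{equation}
These functions of $v$ are the integrals of \cite{MT}.

\begin{Lemma}\label{par}
Along every unit speed geodesic $\gamma$, the operator $A_{\gamma'}$ is parallel
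and commutes with $R_{\gamma'}$. Thus its eigenvalues are constant, its
eigenspaces are parallel, and the orthogonal projection of a Jacobi field to an
eigenspace is a Jacobi field.
\end{Lemma}

\begin{proof}
If $X,Y\perp\gamma'$ are parallel, then
$\ip{LX}Y'=\ip{(\gamma'\odot\Lambda)X}Y=0$. So $A_{\gamma'}$ is parallel.

Differentiating (\ref{sin}) gives the well-known identity (see e.g.\ \cite{BKM})
\begin{equation}\label{ric}
[R(X,Y),L]=Y\odot HX-X\odot HY .
\end{equation}
Apply it to a unit vector $v$ and sum cyclically over $X,Y,v$. The right-hand
side cancels because $H$ is self-adjoint, and the first Bianchi identity leaves
$$
R(X,Y)Lv+R(Y,v)LX+R(v,X)LY=0 .
$$
Let $X,Y\perp v$ and take the scalar product with $v$. The first term gives
$\frac12\ip{[R(X,Y),L]v}v$, which is zero by (\ref{ric}). The other two give
$\ip{R_vY}{A_vX}=\ip{R_vX}{A_vY}$, that is, $R_vA_v=A_vR_v$. The projections to
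the eigenspaces are therefore parallel and commute with $R_{\gamma'}$, so they
preserve the Jacobi equation.
\end{proof}

\subsection{Multiple eigenvalues of $L$}

The point $p$ enters the proof only through the next lemma, which is known
(cf.\ \cite{M}).

\begin{Lemma}\label{open}
There is no $a\in\R$ such that $\dim\ker(L-a)\ge2$ on a nonempty open set
$U\subset M$.
\end{Lemma}

\begin{proof}
Otherwise $\ker(L-a)\cap v^\perp\ne0$, and so $\det(A_v-a)=0$, for all unit
vectors $v$ over $U$. By Lemma~\ref{par}, $\det(A_v-a)=0$ whenever the geodesic
of $v$ meets $U$. Such $v$ form an open subset of the unit sphere in $T_pM$,
nonempty by the Hopf--Rinow theorem. So the quadratic form (\ref{int}) vanishes
on $T_pM$. Hence $\op{adj}(L-a)=0$ at $p$, and $a$ is a multiple eigenvalue
there, a contradiction.
\end{proof}

\begin{Lemma}\label{nonzero}
Let $\gamma$ be a unit speed geodesic and let $E=\ker(A_{\gamma'}-a)\ne0$.
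Suppose that $E\subset\ker(L-a)$ for all $t$, and let $B(t)$ be the restriction
of $L-a$ to the invariant subspace $E^\perp\subset T_{\gamma(t)}M$. Then
$\det B\not\equiv0$.
\end{Lemma}

\begin{proof}
Assume $\det B\equiv0$. A vector of $\ker B$ orthogonal to $\gamma'$ lies in
$E\cap E^\perp=0$. So $\ker B$ is a line for every $t$, and it is spanned by a
continuous field $u$ with $\ip u{\gamma'}=1$. Let $e$ be a parallel unit field
in $E$. Both $u$ and $e$ lie in $\ker(L-a)$. We shall carry this kernel to an
open set along three short geodesics.

Let $\eps>0$ be small and let $y$ be close to
$y_\eps=\exp_{\gamma(0)}(\eps e(0))$. For $s\in\{-1,0,1\}$ let
$\sigma_s:[0,\eps]\to M$ be the shortest geodesic from $\gamma(s\eps)$ to $y$,
and put $\eta_s=\sigma_s'(\eps)$. At the point $\gamma(s\eps)$ the vector
$$
\ip{\sigma_s'(0)}e\,u-\ip{\sigma_s'(0)}u\,e
$$
lies in $\ker(L-a)$ and is orthogonal to $\sigma_s$. Let $f_s\in T_yM$ be its
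parallel translate along $\sigma_s$. By Lemma~\ref{par}, $(L-a)f_s=c_s\eta_s$
for some $c_s\in\R$. Since $L$ is self-adjoint,
\begin{equation}\label{sys}
c_r\ip{\eta_r}{f_s}=c_s\ip{\eta_s}{f_r}\qquad(r<s).
\end{equation}
We regard this as a system of three linear equations for $c_{-1},c_0,c_1$.

Take $y=y_\eps$ and let $\eps\to0$. Then, with all fields on the right evaluated
at $t=0$,
$$
\sigma_s'(0),\ \eta_s\ \to\ e-s\gamma',\qquad f_s\to u+se,\qquad
\ip{\eta_r}{f_s}\to s-r .
$$
The limit of (\ref{sys}) is the system $c_r+c_s=0$ $(r<s)$, which is
non-degenerate, and the limits of $f_0,f_1$ are linearly independent. Both
properties are open. Hence, for a fixed small $\eps$ and all $y$ in a
neighborhood of $y_\eps$, all $c_s$ vanish and $f_0,f_1$ are independent vectors
of $\ker(L-a)$. This contradicts Lemma~\ref{open}.
\end{proof}

\section{Jacobi fields tangent to an orbit closure}\label{S3}

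Here we prove Theorem~\ref{th2}. Let $\gamma$ be the geodesic with
$\gamma'(0)=v_0$ and let $K$ be the closure of the orbit of $v_0$. Since $K$ is
invariant, $d\phi_t(\xi)$ is tangent to $K$ for every $t$. Its horizontal and
vertical parts are $J(t)$ and $J'(t)$, where $J$ is a Jacobi field along
$\gamma$ with $\ip J{\gamma'}$ constant. If $J$ is bounded, then so is
$J''=-R(J,\gamma')\gamma'$, and hence so is $J'$.

It is therefore enough to fix an eigenvalue $a$ of $A_{\gamma'}$ and to bound
the projection $Y$ of $J$ to $E=\ker(A_{\gamma'}-a)$.

\begin{Lemma}\label{key}
There is a bounded smooth function $F\not\equiv0$ on $\R$ such that
\begin{equation}\label{ode}
F'\,|Y|^2=F\,(|Y|^2)' .
\end{equation}
\end{Lemma}

\begin{proof}
Let $W$ be the projection of $L\gamma'$ to $E$. Since $E$ is parallel and
orthogonal to $\gamma'$, equation (\ref{sin}) shows that $W'$ is the projection
of $\Lambda$ to $E$.

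By Lemma~\ref{par} and continuity, the characteristic polynomial of $A_v$ is the
same for all $v\in K$. Hence the spaces $E_v=\ker(A_v-a)$, $v\in K$, extend to a
smooth vector bundle over a neighborhood of $K$ in $T_1M$: take the sum of the
eigenspaces of $A_v$ whose eigenvalues are close to $a$. Fix $t$ and a vector
$e\in E_{\gamma'(t)}$, and extend $e$ to a smooth local section of this bundle.
With $b=\ip{Le}v$, we have at the points $v$ of $K$
\begin{equation}\label{eig}
(L-a)e=b\,v,\qquad \ip ev=0 .
\end{equation}
A smooth identity that holds on $K$ may be differentiated along any vector
tangent to $K$. Let $\delta$ be the covariant derivative along $d\phi_t(\xi)$,
so that $\delta v=J'$ and $\delta L=J\odot\Lambda$. At $v=\gamma'(t)$ we have
$b=\ip We$, and (\ref{eig}) yields
\begin{gather}
\ip{W'}e\,J+\ip Ye\,\Lambda+(L-a)\,\delta e=(\delta b)\,v+\ip We\,J',\label{d1}\\
\ip{\delta e}v=-\ip{Y'}e .\label{d2}
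\end{gather}

{\bf Case 1: $W\not\equiv0$.} Put $F=|W|^2$. Take the scalar product of
(\ref{d1}) with $e$. By (\ref{eig}) and (\ref{d2}),
$\ip{(L-a)\delta e}e=-\ip We\ip{Y'}e$, so we get
$$
\ip Ye\ip{W'}e=\ip{Y'}e\ip We .
$$
As $e\in E$ is arbitrary, $Y\odot W'=Y'\odot W$. The trace of this equality is
$\ip Y{W'}=\ip{Y'}W$. Applying the equality to $Y$ and taking the scalar product
with $W$, we obtain
$$
\ip Y{W'}\ip YW+|Y|^2\ip{W'}W=\ip{Y'}W\ip YW+|W|^2\ip{Y'}Y .
$$
The first terms on the two sides cancel, and (\ref{ode}) remains.

{\bf Case 2: $W\equiv0$.} Then $Lv\perp E_v$ on the orbit, and by continuity on
all of $K$. So $b=0$ on $K$, whence $\delta b=0$ and $E\subset\ker(L-a)$. Put
$F=\det B$, where $B=(L-a)|_{E^\perp}$. By Lemma~\ref{nonzero}, $F\not\equiv0$.
The bundle $E^\perp$ is parallel and contains $v$ and $\Lambda$, so the vector
$q=\op{adj}(B)v$ satisfies
$$
(L-a)q=Fv,\qquad F'=\op{tr}\bigl(\op{adj}(B)\,(v\odot\Lambda)\bigr)=2\ip\Lambda q .
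$$
Equation (\ref{d1}) now reads $\ip Ye\Lambda+(L-a)\delta e=0$. Taking the scalar
product with $q$ and using (\ref{d2}), we get $F'\ip Ye=2F\ip{Y'}e$. For
$e=Y(t)$ this is (\ref{ode}).

In both cases $F$ is bounded, because $L$ is bounded on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We may assume $Y\not\equiv0$. By (\ref{ode}), the ratio $F/|Y|^2$ is locally
constant where $Y\ne0$. By Lemma~\ref{par}, $Y$ is a Jacobi field, so
$Y'(t_0)\ne0$ at every zero $t_0$ of $Y$. Thus the zeros are isolated, and the
constants on the two sides of $t_0$ agree, both being
$F''(t_0)/(2|Y'(t_0)|^2)$. Hence $F=c\,|Y|^2$ on $\R$ for a single constant $c$.
Since $F\not\equiv0$, we have $c\ne0$, and $|Y|^2=F/c$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{S4}

We use the following standard facts about a continuous map $f$ of a compact
metric space and its invariant Borel probability measures $\mu$, see
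\cite[Chapters 4 and 8]{W}.
\begin{itemize}
\item $\h(f)$ is the supremum of $h_\mu(f)$ over ergodic $\mu$, and
$h_\mu(f^N)=Nh_\mu(f)$ for $N\ge1$.
\item $h_\mu(f,\mathcal P)\le H_\mu(f^{-1}\mathcal P\,|\,\mathcal P)$ for every
finite Borel partition $\mathcal P$, and $h_\mu(f,\mathcal P)\to h_\mu(f)$ as
the diameter of $\mathcal P$ tends to zero.
\end{itemize}

Let $\mu$ be an ergodic measure of $\phi_1$ and let $S$ be its support. We have
to show that $h_\mu(\phi_1)=0$. Embed $T_1M$ in some $\R^d$ with the maximum
norm, and let $C\ge1$ be a Lipschitz constant of $\phi_1$ in this norm. For
$v\in S$, an integer $N\ge1$ and $\eps>0$ put
$$
\ell_{N,\eps}(v)=\sup\left\{\frac{\|\phi_N(w)-\phi_N(v)\|}{\|w-v\|}\ :\
w\in S,\ 0<\|w-v\|<\eps\right\},
$$
where $\sup\emptyset=0$. These functions are lower semicontinuous and bounded by
$C^N$. As $\eps\to0$ they decrease to a function $\ell_N$, and
$$
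\ell_N(v)\le\sup\{\|d\phi_N(\xi)\|\ :\ \xi\text{ is tangent to $S$ at }v,\ \|\xi\|=1\}.
$$

By ergodicity, the orbit closure of $\mu$-almost every $v$ contains $S$. For
such $v$, Theorem~\ref{th2} shows that the sequence $d\phi_N(\xi)$ is bounded
for each $\xi$ tangent to $S$ at $v$. These vectors span a finite-dimensional
space, and choosing a basis among them we see that the maps $d\phi_N$ are
uniformly bounded on it. Therefore
\begin{equation}\label{bdd}
\sup_N\ell_N(v)<\infty\qquad\text{for $\mu$-almost every }v .
\end{equation}

Let $\mathcal P_\eps$ be the partition of $S$ by a grid of half-open cubes of
side $\eps$. The map $\phi_N$ sends the element containing $v$ into a cube of
side $2\eps\,\ell_{N,\eps}(v)$, which meets at most $(2\ell_{N,\eps}(v)+2)^d$
cubes of the grid. A distribution on $m$ points has entropy at most $\log m$, so
$$
h_\mu(\phi_N,\mathcal P_\eps)\le
H_\mu(\phi_N^{-1}\mathcal P_\eps\,|\,\mathcal P_\eps)\le
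d\int\log(2\ell_{N,\eps}+2)\,d\mu .
$$
Letting $\eps\to0$ and dividing by $N$, we obtain
$$
h_\mu(\phi_1)\le d\int\frac{\log(2\ell_N+2)}N\,d\mu .
$$
The integrand lies between $0$ and $\log(4C)$, and by (\ref{bdd}) it tends to
zero almost everywhere as $N\to\infty$. By dominated convergence
$h_\mu(\phi_1)=0$. Hence $\h(g)=\h(\phi_1)=0$. \hfill$\square$

\end{document}
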